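\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref,enumitem}

\title[Lipschitz-Volume rigidity without rectifiability]{Lipschitz-Volume rigidity for sub-Riemannian manifolds and Ahlfors regular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lip}{lip}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove that a $1$-Lipschitz map of non-zero degree from a closed metric manifold to a closed equiregular sub-Riemannian manifold with the same spherical Hausdorff measure is an isometry. More generally, we determine which Ahlfors regular spaces with a $1$-Poincar\'e inequality are Lipschitz-Volume rigid for this measure. For the usual Hausdorff measure, rigidity fails even between locally homogeneous geodesic manifolds, and we characterize the quotients of Carnot groups for which it holds. The counterexamples come from Carnot groups in which a set of diameter $1$ is almost as large as a ball of radius $1$.
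\end{abstract}

\maketitle

\section{Introduction}

Can one increase some distances in a metric space, and decrease none, without increasing its volume? This is the Lipschitz-Volume rigidity problem. Among smooth spaces the answer is no.

\smallskip
\noindent\textit{A $1$-Lipschitz surjection between closed Riemannian $n$-manifolds of equal volume is an isometry.}
\smallskip

Proofs can be found in \cite{BCG95,BI10}. There are extensions to Alexandrov spaces \cite{St06,Li15}, to Ricci limit and RCD spaces \cite{LW14,LPQ26}, and to integral current spaces \cite{BCS23,DP23,Zu24}. Meier and Ntalampekos \cite{MN24} showed that in dimension $2$ the domain can be an arbitrary closed metric surface. Metric manifolds of higher dimension were treated by Basso--Marti--Wenger \cite{BMW25} and, for maps of non-zero degree, by Marti \cite{Ma25}. See also Meier--Rajala \cite{MR26} for the distortion of length under such maps.

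In all of these rigidity theorems the target is rectifiable. Here we study targets that need not be, such as sub-Riemannian manifolds. For these there is more than one natural volume. We consider the \emph{Hausdorff measure} $\HH^Q$ and the \emph{spherical Hausdorff measure} $\Sp^Q$. The former is obtained by minimizing $\sum(\diam F_i)^Q$ over fine covers by arbitrary sets $F_i$, and the latter by minimizing $\sum(2r_i)^Q$ over fine covers by balls $B(x_i,r_i)$. One always has $\HH^Q\leq\Sp^Q\leq2^Q\HH^Q$, and on Riemannian manifolds the two measures agree. We show that the answer to the rigidity problem depends on which one is used.

\begin{thm}\label{thm:subriemannian}
Let $X$ be a closed metric $n$-manifold and $Y$ be a closed equiregular sub-Riemannian $n$-manifold of Hausdorff dimension $Q$. If $\Sp^Q(X)=\Sp^Q(Y)$, then every $1$-Lipschitz map $f\colon X\to Y$ of non-zero degree is an isometric homeomorphism.
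\end{thm}

By a closed metric manifold we mean a metric space homeomorphic to a compact connected manifold without boundary. The degree is an integer if both manifolds are oriented, and is taken modulo $2$ otherwise.

\begin{corollary}
Let $(Y,d)$ be as in Theorem \ref{thm:subriemannian}. Every metric $d'\geq d$ that induces the topology of $Y$ and is different from $d$ satisfies $\Sp^Q_{d'}(Y)>\Sp^Q_d(Y)$.
\end{corollary}

With the Hausdorff measure, both statements are false.

\begin{thm}\label{thm:counterexample}
For each $K>1$ there exist a closed equiregular sub-Riemannian manifold $(Y,d)$, of Hausdorff dimension $Q$, and a sub-Finsler metric $d'\geq d$, given by a smooth norm on the same distribution, such that
$$\HH^Q_{d'}=\HH^Q_d\quad\text{and}\quad\sup_{x\neq y}\frac{d'(x,y)}{d(x,y)}\geq K.$$
Moreover, $Y$ is a nilmanifold and both metrics are locally homogeneous.
\end{thm}

The familiar counterexamples to rigidity are obtained by creating a shortcut along a null set; see \cite[Example 1.3]{MN24}. Theorem \ref{thm:counterexample} is of a different nature, since the two metrics differ infinitesimally at every point.

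\subsection{Rigidity of Ahlfors regular spaces}
Theorem \ref{thm:subriemannian} is a special case of a result in which neither space has to be a manifold. We introduce the relevant notions.

A continuous surjection $f\colon X\to Y$ between compact spaces is \emph{weakly confluent} if each continuum in $Y$ is the image of a continuum in $X$. Examples are homeomorphisms, surjections with connected fibers, and maps of non-zero degree (Lemma \ref{lemma:degree}). Let $\M$ stand for $\HH^Q$ or $\Sp^Q$. We call a compact metric space $Y$ \emph{$\M$-rigid} if, for every compact metric space $X$ with $\M(X)=\M(Y)$, every weakly confluent $1$-Lipschitz map $f\colon X\to Y$ restricts to an isometry from the support of $\M$ in $X$ onto $Y$.

The space $Y$ is \emph{Ahlfors $Q$-regular} if $\HH^Q(B(y,r))$ is comparable to $r^Q$ for $y\in Y$ and $0<r\leq\diam Y$. It has the \emph{Sobolev-to-Lipschitz property} if every integrable function that has the constant $1$ as a $1$-weak upper gradient agrees a.e.\ with a $1$-Lipschitz function. Following \cite{LPQ26}, it has the \emph{lip-to-Lip property} if every Lipschitz function $u$ with
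$$\lip(u)(x)=\limsup_{y\to x}\frac{|u(y)-u(x)|}{d(x,y)}\leq1\quad\text{for a.e. }x$$
is $1$-Lipschitz.

Finally, let $G$ be a Carnot group with a norm on its first layer $V_1$, and let $\pi\colon G\to V_1$ be the projection. An \emph{isodiametric set} is a compact set of maximal Haar measure among the sets of diameter at most $1$. We call such a set $E$ \emph{wide} if $\diam\xi(\pi(E))=1$ for every linear functional $\xi\colon V_1\to\R$ of norm $1$. Our main theorem is the following.

\begin{thm}\label{thm:main}
Let $(Y,d)$ be a compact Ahlfors $Q$-regular space, where $Q\geq1$.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item\label{main:spherical} If $Y$ has the Sobolev-to-Lipschitz property, then $Y$ is $\Sp^Q$-rigid.
\item\label{main:characterization} If $Y$ supports a $1$-Poincar\'e inequality, then the following are equivalent.
\begin{enumerate}[label=\normalfont(\alph*)]
\item $Y$ is $\Sp^Q$-rigid.
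\item Every metric $d'\geq d$ that induces the topology of $Y$ and is different from $d$ satisfies $\Sp^Q_{d'}(Y)>\Sp^Q_d(Y)$.
\item $Y$ has the lip-to-Lip property.
\end{enumerate}
\item\label{main:bilipschitz} Suppose that $Y$ has the Sobolev-to-Lipschitz property and that $X$ is compact with $\HH^Q(X)=\HH^Q(Y)$. Then every weakly confluent $1$-Lipschitz map $f\colon X\to Y$ restricts to an $L$-bi-Lipschitz map from the support of $\HH^Q$ in $X$ onto $Y$. Here $L$ depends only on $Q$ and the regularity constant of $Y$.
\item\label{main:hausdorff} If $Y$ is the quotient of a Carnot group $G$ by a cocompact lattice, then $Y$ is $\HH^Q$-rigid if and only if every isodiametric set in $G$ is wide.
\end{enumerate}
\end{thm}

The closest earlier result is \cite[Theorem 1.1]{LPQ26}. It derives rigidity from the lip-to-Lip property when both spaces are rectifiable, porous subsets of $Y$ are null, and $f$ is already known to be open and locally bi-Lipschitz. The idea of passing from almost everywhere information to distances through a Sobolev-to-Lipschitz property also appears in \cite{CS20,Zu24}. In those works the almost everywhere information comes from metric differentiability and the area formula.

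These tools are not available here, since non-abelian Carnot groups, for example, are purely unrectifiable in their Hausdorff dimension. We work instead with nearly optimal covers of $X$. They first provide a bounded weak upper gradient for $f^{-1}$, by a variant of the covering arguments used for quasiconformal maps in \cite{BKR07}. We then show that, if $f^{-1}$ stretches on a set of positive measure, the image of each small ball there misses a definite portion of the corresponding ball in $Y$. This contradicts the equality of the measures.

\subsection{Isodiametric sets}
In Euclidean space the isodiametric sets are the balls of radius $1/2$. Rigot \cite{Ri11} showed that this fails in many Carnot groups, and Leonardi--Rigot--Vittone \cite{LRV12} studied the Heisenberg group in detail. Theorem \ref{thm:counterexample} rests on the fact that the failure can be almost as severe as possible. We write $|E|$ for the Haar measure of $E$.

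\begin{thm}\label{thm:isodiametric}
For each $\tau\in(0,1)$ there exist sub-Riemannian Carnot groups $H$, of arbitrarily large Hausdorff dimension $Q$, that admit a cocompact lattice and contain a compact set $F$ with
$$\diam F\leq1\quad\text{and}\quad|F|\geq\tau^Q|B(0,1)|.$$
\end{thm}

A set of diameter $1$ always lies in a ball of radius $1$, so $\tau$ cannot exceed $1$. The groups that we construct have large step, and we leave the following open.

\begin{question}
What is the smallest step of a sub-Riemannian Carnot group with a compact quotient that is not $\HH^Q$-rigid?
\end{question}

Theorem \ref{thm:main} is proved in Section \ref{section:main}. Section \ref{section:examples} contains the proof of Theorem \ref{thm:counterexample}, as well as examples explaining the assumptions. Theorem \ref{thm:isodiametric} is proved in Section \ref{section:isodiametric}.

\section{Preliminaries}

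\subsection{Hausdorff measures}
All balls $B(x,r)$ are closed. Let $\M$ be $\HH^Q$ or $\Sp^Q$. A pair $(F,s)$, where $F$ is a non-empty closed set and $s>0$, is \emph{admissible} if $\diam F\leq s$ in the case $\M=\HH^Q$, and if $F$ is a ball of radius $s/2$ in the case $\M=\Sp^Q$. In both cases $\diam F\leq s$ and
$$\M(A)=\lim_{\delta\to0}\M_\delta(A),\quad\text{where}\quad\M_\delta(A)=\inf\sum_is_i^Q.$$
The infimum runs over countable families of admissible pairs $(F_i,s_i)$ with $s_i\leq\delta$ and $A\subset\bigcup_iF_i$. We regard $\M$ as a Borel regular outer measure.

Let $f\colon X\to Y$ be a $1$-Lipschitz map between compact spaces. If $(F,s)$ is admissible in $X$, then there is an admissible pair $(F',s)$ in $Y$ with $f(F)\subset F'$. Hence $\M(f(A))\leq\M(A)$ for each $A\subset X$.

From now on $Y$ is a compact Ahlfors $Q$-regular space and $\mu$ is the measure $\M$ on $Y$. We fix $C_0$ with
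$$C_0^{-1}r^Q\leq\mu(B(y,r))\leq C_0r^Q\quad\text{for }y\in Y\text{ and }0<r\leq\diam Y.$$
The upper bound then holds for all $r>0$. Set $\varepsilon(\delta)=\mu(Y)-\M_\delta(Y)$, which tends to $0$ with $\delta$. Since $\M_\delta(Y)\leq\M_\delta(A)+\mu(Y\setminus A)$, every Borel set $A\subset Y$ satisfies
\begin{equation}\label{eq:content}
\M_\delta(A)\geq\mu(A)-\varepsilon(\delta).
\end{equation}

We need two standard density lemmas.

\begin{lemma}\label{lemma:porosity}
Let $A\subset Y$ be closed and $\eta\in(0,1)$. As $\delta\to0$, the closed sets
$$A(\eta,\delta)=\{x\in A:\dist(y,A)\leq\eta\,d(x,y)\text{ whenever }d(x,y)<\delta\}$$
increase to a subset of $A$ of full measure.
\end{lemma}
\begin{proof}
Let $r=d(x,y)$. If $\dist(y,A)>\eta r$, then $B(y,\eta r)$ misses $A$ and carries a fixed proportion of the measure of $B(x,2r)$. When $x$ is a density point of $A$, this cannot occur for arbitrarily small $r$.
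\end{proof}

\begin{lemma}[{cf.\ \cite[2.10.18]{Fe69}}]\label{lemma:density}
Let $\M=\Sp^Q$ and $\theta>0$. Denote by $D(\theta,\delta)$ the set of points $x\in Y$ such that $\mu(B(y,r))\leq(1+\theta)(2r)^Q$ whenever $x\in B(y,r)$ and $r\leq\delta$. As $\delta\to0$, these sets increase to a set of full measure.
\end{lemma}
\begin{proof}
Let $A$ be the complement of their union, $U\supset A$ be open, and $\delta>0$. The balls in $U$ of radius at most $\delta$ that violate the inequality form a fine cover of $A$. By \cite[2.8.6]{Fe69}, there is a disjoint sequence of such balls $B_i$, with radii $r_i$, so that $A\subset\bigcup_{i\leq N}B_i\cup\bigcup_{i>N}5B_i$ for each $N$. Letting $N\to\infty$, we obtain
$$\M_{10\delta}(A)\leq\sum_i(2r_i)^Q\leq(1+\theta)^{-1}\mu(U).$$
It follows that $\mu(A)\leq(1+\theta)^{-1}\mu(A)$, so $\mu(A)=0$.
\end{proof}

\subsection{Topological preliminaries}

\begin{lemma}\label{lemma:degree}
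A continuous map $f\colon X\to Y$ of non-zero degree between closed connected $n$-manifolds is weakly confluent.
\end{lemma}
\begin{proof}
Let $K\subset Y$ be a continuum and $V_j$ be the component of the open $(1/j)$-neighborhood of $K$ that contains $K$. Each component of $f^{-1}(V_j)$ is mapped properly into $V_j$, and the degrees of these maps add up to $\deg f$. Thus some component $W_j$ is mapped onto $V_j$. A subsequence of the closures $\overline W_j$ converges in the Hausdorff sense to a continuum, whose image is $K$.
\end{proof}

\subsection{Metric Sobolev spaces}
Our reference for this subsection is \cite{HKST15}. Let $p\geq1$. A family of rectifiable curves in $Y$ has \emph{$p$-modulus zero} if some non-negative Borel function in $L^p(\mu)$ has infinite integral over each of its members. For example, the curves that spend positive length in a given null set form such a family. A Borel function $\rho\geq0$ is a \emph{$p$-weak upper gradient} of $u\colon Y\to\R$ if
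$$|u(a)-u(b)|\leq\int_\gamma\rho\,ds$$
for every non-constant rectifiable curve $\gamma$, with endpoints $a,b$, outside a family of $p$-modulus zero. By Fuglede's lemma, if Borel functions $\rho_j$ converge to a Borel function $\rho$ in $L^1(\mu)$, then along a subsequence $\int_\gamma|\rho_j-\rho|\,ds\to0$ for all $\gamma$ outside a family of $1$-modulus zero.

The space $Y$ supports a \emph{$1$-Poincar\'e inequality} if there are $C,\lambda\geq1$ such that
$$\int_B|u-u_B|\,d\mu\leq Cr\int_{\lambda B}\rho\,d\mu$$
for all balls $B$ of radius $r$, integrable functions $u$, and $1$-weak upper gradients $\rho$ of $u$. Here $u_B$ is the mean of $u$ over $B$.

\begin{thm}\label{thm:PI}
Suppose that $Y$ supports a $1$-Poincar\'e inequality.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item An integrable function with a bounded $1$-weak upper gradient agrees a.e.\ with a Lipschitz function.
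\item If $u$ is Lipschitz and $\rho\in L^2(\mu)$ is a $2$-weak upper gradient of $u$, then $\lip(u)\leq\rho$ a.e.
\end{enumerate}
\end{thm}

The first part follows from \cite[Theorem 8.1.7]{HKST15}. The second is due to Cheeger \cite[Theorem 6.1]{Ch99}; see also \cite[Theorem 13.5.1]{HKST15}.

For a Lipschitz function $u\colon Y\to\R$ we define the \emph{two-sided slope}
$$\lambda_u(y)=\liminf_{r\to0}\frac{\Delta_u(y,r)}r,\quad\Delta_u(y,r)=\min\Big\{\max_{B(y,r)}u-u(y),\ u(y)-\min_{B(y,r)}u\Big\}.$$

\begin{lemma}\label{lemma:slope}
If $u$ is Lipschitz and $\lambda_u\leq1$ a.e., then the constant $1$ is a $p$-weak upper gradient of $u$ for every $p\geq1$.
\end{lemma}
\begin{proof}
Let $\gamma$ be parametrized by arclength and let $t$ be an interior parameter at which $u\circ\gamma$ is differentiable. The points $\gamma(t\pm r)$ lie in $B(\gamma(t),r)$, so $|(u\circ\gamma)'(t)|\leq\lambda_u(\gamma(t))$. Hence $u\circ\gamma$ is $1$-Lipschitz whenever $\gamma$ spends zero length in a fixed Borel null set containing $\{\lambda_u>1\}$.
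\end{proof}

\subsection{Sub-Finsler manifolds and Carnot groups}
An \emph{equiregular sub-Finsler manifold} is a connected smooth manifold with a smooth bracket-generating distribution, whose iterated brackets of each length span a subbundle, and with a continuous family of norms on the distribution. The distance between two points is the infimum of $\int\|\dot\gamma\|\,dt$ over horizontal curves joining them. If the norms come from a smooth inner product, the manifold is \emph{sub-Riemannian}. A closed equiregular sub-Finsler manifold is Ahlfors $Q$-regular for some $Q$, and $\HH^Q$ is comparable to any Riemannian volume; see \cite{Mi85,GJ17}.

The next lemma is well known in various forms, cf.\ \cite{GN98}.

\begin{lemma}\label{lemma:SL}
A closed equiregular sub-Finsler manifold $Y$ has the Sobolev-to-Lipschitz property.
\end{lemma}
\begin{proof}
Fix a Riemannian metric and smooth horizontal fields $X_1,\dots,X_l$ that span the distribution at each point. Suppose that $1$ is a $1$-weak upper gradient of an integrable function $u$. Let $a,b$ be points where $u$ is approximately continuous for the Riemannian metric, and let $\gamma\colon[0,1]\to Y$ be a Lipschitz horizontal curve from $a$ to $b$.

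Write $\dot\gamma(t)=\sum_ih_i(t)X_i(\gamma(t))$ with bounded measurable $h_i$. The flow $\Phi_t$ of the field $\sum_ih_i(t)X_i$ is uniformly bi-Lipschitz for the Riemannian metric. Set $\gamma_y(t)=\Phi_t(y)$. The function $\ell(y)=\int_0^1\|\dot\gamma_y\|\,dt$ is continuous, and for each Borel function $\rho\geq0$ we have
$$\int_Y\int_{\gamma_y}\rho\,ds\,d\mu(y)\leq C\int_Y\rho\,d\mu.$$
Thus $\gamma_y$ avoids a given family of $1$-modulus zero for a.e.\ $y$, and $|u(\Phi_1(y))-u(y)|\leq\ell(y)$ for a.e.\ $y$. As $\Phi_1$ is bi-Lipschitz, we can choose such points $y_j\to a$ with $u(y_j)\to u(a)$ and $u(\Phi_1(y_j))\to u(b)$. Therefore $|u(a)-u(b)|\leq\ell(a)$. Infimizing over $\gamma$ shows that $u$ is $1$-Lipschitz on a set of full measure.
\end{proof}

A \emph{Carnot group} $G$ is a simply connected Lie group whose Lie algebra is stratified as $V_1\oplus\dots\oplus V_s$. We denote its identity by $0$ and its dilations by $\delta_r$. A norm on $V_1$ determines a left-invariant sub-Finsler metric, of Hausdorff dimension $Q=\sum_jj\dim V_j$. A metric on $G$ is \emph{homogeneous} if it is left-invariant, induces the topology, and is multiplied by $r$ under $\delta_r$. If $\Gamma$ is a cocompact lattice, each homogeneous metric descends to a locally isometric metric on $\Gamma\backslash G$.

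\begin{thm}[\cite{Ri11}]\label{thm:rigot}
Let $d$ be a homogeneous metric on a Carnot group $G$. The supremum $I(d)=\sup\{|E|:\diam_dE\leq1\}$ is attained by a compact set, and $\HH^Q_d(A)=|A|/I(d)$ for every Borel set $A\subset G$.
\end{thm}

\begin{corollary}\label{cor:equal}
Let $d\leq d'$ be homogeneous metrics on $G$. If some isodiametric set of $d$ has $d'$-diameter at most $1$, then $\HH^Q_{d'}=\HH^Q_d$, both on $G$ and on its quotients by cocompact lattices.
\end{corollary}

Indeed, in this case $I(d')=I(d)$. We will also use Pansu's theorem \cite{Pa89}. If $u$ is a Lipschitz function on $\Gamma\backslash G$, then for a.e.\ $y$ there is a linear functional $\xi_y$ on $V_1$ such that
\begin{equation}\label{eq:pansu}
u(y\cdot z)=u(y)+\xi_y(\pi(z))+o(d(0,z))\quad\text{as }z\to0\text{ in }G.
\end{equation}

\section{Proof of main theorem}\label{section:main}

In Lemmas \ref{lemma:inverse}--\ref{lemma:gradient}, $X$ is a compact metric space with $\M(X)=\mu(Y)$ and $f\colon X\to Y$ is a weakly confluent $1$-Lipschitz map.

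\subsection{Sobolev regularity of the inverse}

\begin{lemma}\label{lemma:inverse}
For each Borel set $A\subset Y$ we have $\M(f^{-1}(A))=\mu(A)$. Moreover, there is a Borel set $Z\subset Y$ of full measure over which the fibers of $f$ are singletons, and the map $g=f^{-1}\colon Z\to X$ is continuous.
\end{lemma}
\begin{proof}
The inequality $\M(f^{-1}(A))\geq\mu(A)$ holds for $A$ and for its complement. The total measures agree, so it is an equality. If $U\subset X$ is open, then $f(U)$ and $f(X\setminus U)$ are $\sigma$-compact, they cover $Y$, and the sum of their measures is at most $\M(X)=\mu(Y)$. Hence their intersection is null. We obtain $Z$ by removing these intersections for all $U$ in a countable base of $X$. The continuity of $g$ follows from the compactness of $X$.
\end{proof}

Note that every subset of $Y$ of full measure is dense.

\begin{lemma}\label{lemma:sobolev}
Let $\varphi\colon X\to\R$ be $1$-Lipschitz. Then $\varphi\circ g$ extends from $Z$ to a bounded measurable function $u\colon Y\to\R$ that has the constant $L=2^{Q+1}C_0$ as a $1$-weak upper gradient.
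\end{lemma}
\begin{proof}
Set $u=\varphi\circ g$ on $Z$. For $j\in\N$, cover $X$ with admissible pairs $(F_i,s_i)$ such that $s_i\leq1/j$ and $\sum_is_i^Q\leq\mu(Y)+1/j$. Choose $y_i\in f(F_i)$ and set
$$B_i=B(y_i,2s_i),\qquad\rho_j=\sum_i\chi_{B_i}.$$

Let $\gamma$ be a rectifiable curve with endpoints $a,b\in Z$ and with trace of diameter greater than $4/j$. Its trace is the image of a continuum $K\subset X$, and $K$ must contain $g(a)$ and $g(b)$. The interval $\varphi(K)$ is covered by the sets $\varphi(F_i)$ with $F_i\cap K\neq\emptyset$. For each such $i$ we have $\diam\varphi(F_i)\leq s_i$, while $\gamma$ meets $B(y_i,s_i)$ and is not contained in $B_i$. Therefore
\begin{equation}\label{eq:discrete}
|u(a)-u(b)|\leq\sum_{i:F_i\cap K\neq\emptyset}s_i\leq\int_\gamma\rho_j\,ds.
\end{equation}

The balls $B_i$ may overlap heavily. To control $\rho_j$ we use that the cover is nearly optimal. The Borel sets
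$$E_i=(Z\cap f(F_i))\setminus\bigcup_{k<i}f(F_k)\subset B_i$$
form a partition of $Z$. Call $i$ \emph{good} if $\mu(E_i)\geq s_i^Q/2$, and \emph{bad} otherwise. Accordingly, write $\rho_j=\rho_j'+\rho_j''$, where $\rho_j'$ is the sum over the good indices.

Let $\sigma=\sum_{i\text{ bad}}s_i^Q$. The sets $f(F_i)$ with $i$ good cover a Borel set of measure at least $\mu(Y)-\sigma/2$. By \eqref{eq:content},
$$\mu(Y)+1/j-\sigma\geq\sum_{i\text{ good}}s_i^Q\geq\mu(Y)-\sigma/2-\varepsilon(1/j).$$
Thus $\sigma\leq2/j+2\varepsilon(1/j)$. Since $\|\rho_j''\|_{L^1}\leq2^QC_0\sigma$, we have $\rho_j''\to0$ in $L^1(\mu)$.

For a good index we have $\mu(B_i)\leq L\mu(E_i)$. Hence, for each Borel function $\psi\geq0$,
\begin{equation}\label{eq:maximal}
\int\psi\rho_j'\,d\mu\leq L\sum_{i\text{ good}}\mu(E_i)\,\psi_{B_i}\leq L\int\psi^*\,d\mu,
\end{equation}
where $\psi^*$ is the uncentered maximal function of $\psi$. By the maximal theorem and duality, the sequence $\rho_j'$ is bounded in $L^2(\mu)$. Let $\rho$ be a weak subsequential limit. For continuous $\psi$, the first inequality in \eqref{eq:maximal} gives $\int\psi\rho\,d\mu\leq L\int\psi\,d\mu$. We may therefore take $\rho$ to be a Borel function with $0\leq\rho\leq L$.

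By Mazur's lemma there are convex combinations $\widetilde\rho_j$ of the functions $\rho_k$, $k\geq j$, that converge to $\rho$ in $L^1(\mu)$. We pass to the subsequence given by Fuglede's lemma. Let $\mathcal G$ be the family of non-constant rectifiable curves $\gamma$ with
$$\int_\gamma|\widetilde\rho_j-\rho|\,ds\to0\quad\text{and}\quad\int_\gamma\chi_{Y\setminus Z}\,ds=0.$$
The non-constant rectifiable curves outside $\mathcal G$ form a family of $1$-modulus zero. Also, $\mathcal G$ is closed under reversal, concatenation, and passing to non-constant subcurves. By \eqref{eq:discrete},
\begin{equation}\label{eq:good}
|u(a)-u(b)|\leq L\,\mathrm{length}(\gamma)\quad\text{for }\gamma\in\mathcal G\text{ with endpoints }a,b\in Z.
\end{equation}

It remains to extend $u$. Parametrize $\gamma\in\mathcal G$ by arclength. By \eqref{eq:good}, the function $u\circ\gamma$ is $L$-Lipschitz on the dense set $\gamma^{-1}(Z)$, so it has an $L$-Lipschitz extension $u_\gamma$. If $\gamma,\gamma'\in\mathcal G$ and $\gamma(t)=\gamma'(t')$, then applying \eqref{eq:good} to concatenations of short subcurves shows that $u_\gamma(t)=u_{\gamma'}(t')$. Thus the rule $u(\gamma(t))=u_\gamma(t)$ extends $u$ consistently to the points that lie on curves of $\mathcal G$. We set $u=0$ at the remaining points of $Y\setminus Z$. Then \eqref{eq:good} holds for every $\gamma\in\mathcal G$, regardless of its endpoints.
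\end{proof}

\begin{lemma}\label{lemma:section}
Suppose that $\varphi\circ g$ is $K$-Lipschitz on $Z$ for every $1$-Lipschitz function $\varphi\colon X\to\R$. Then $g$ extends to a $K$-Lipschitz map $g\colon Y\to X$ with $f\circ g=\mathrm{id}$, and $g(Y)$ is the support of $\M$ in $X$.
\end{lemma}
\begin{proof}
Taking $\varphi=d(g(a),\cdot)$ for $a\in Z$, we see that $g$ is $K$-Lipschitz. It extends to $Y$ by density. The open set $X\setminus g(Y)$ lies in $f^{-1}(Y\setminus Z)$, so it is null. Conversely, if an open set $U$ meets $g(Y)$, then $f(U)$ contains the non-empty open set $g^{-1}(U)$, so $\M(U)>0$.
\end{proof}

\subsection{Loss of measure}
We now improve the constant $L$ to $1$. In this subsection we assume that one of the following holds.
\begin{itemize}
\item[(S)] $\M=\Sp^Q$.
\item[(H)] $\M=\HH^Q$, the space $Y$ is the quotient of a Carnot group $G$ by a cocompact lattice, and all isodiametric sets in $G$ are wide.
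\end{itemize}

\begin{lemma}\label{lemma:loss}
Let $u\colon Y\to\R$ be Lipschitz with $\mu(\{\lambda_u>1\})>0$. Then there exist $\theta,\delta>0$ and a set $A\subset Y$ with $\mu(A)>0$ that have the following property. If $(F,s)$ is admissible in $Y$, $s\leq\delta$, and $F\cap A\neq\emptyset$, then
$$\mu(E)\leq(1-\theta)s^Q\quad\text{for each Borel set }E\subset F\text{ with }\diam u(E)\leq s.$$
\end{lemma}
\begin{proof}
First assume (S). Let $K$ be the Lipschitz constant of $u$. For some $\varepsilon>0$ the set
$$A_0=\{y\in Y:\Delta_u(y,r)\geq(1+\varepsilon)r\text{ for all }0<r\leq\varepsilon\}$$
has positive measure. It is closed, because $\Delta_u(\cdot,r)$ is upper semicontinuous. Choose $\eta\in(0,1/2)$ and $\theta$ so that
$$(1+\varepsilon)(1-2\eta)-K\eta>1\quad\text{and}\quad\theta=\frac{\eta^Q}{2^{Q+1}C_0}.$$
By Lemmas \ref{lemma:porosity} and \ref{lemma:density}, there is $\delta<\min\{\varepsilon,\diam Y\}$ for which the set $A=A_0(\eta,\delta)\cap D(\theta,\delta)$ has positive outer measure.

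Suppose that $F=B(y,r)$ meets $A$, where $s=2r\leq\delta$. Then $\mu(F)\leq(1+\theta)s^Q$ and there is a point $x\in A_0$ with $d(x,y)\leq\eta r$. Choose $z_+,z_-\in B(x,(1-2\eta)r)$ with
$$\pm(u(z_\pm)-u(x))\geq(1+\varepsilon)(1-2\eta)r.$$
The balls $B(z_\pm,\eta r)$ lie in $F$. By the choice of $\eta$, we have $u>u(x)+r$ on the first and $u<u(x)-r$ on the second. A set $E\subset F$ with $\diam u(E)\leq2r$ therefore misses one of them, and
$$\mu(E)\leq(1+\theta)s^Q-C_0^{-1}(\eta r)^Q=(1-\theta)s^Q.$$

Next assume (H). Wherever \eqref{eq:pansu} holds we have $\lambda_u(y)\leq\|\xi_y\|$. Hence there are $\varepsilon,\delta>0$ and a set $A$ of positive outer measure such that, for $y\in A$,
$$\|\xi_y\|\geq1+2\varepsilon\quad\text{and}\quad|u(y\cdot z)-u(y)-\xi_y(\pi(z))|\leq\tfrac\varepsilon2d(0,z)\ \text{ if }d(0,z)\leq\delta.$$
We take $\delta$ so small that balls of radius $\delta$ in $Y$ lift isometrically to $G$.

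Let $\diam F\leq s\leq\delta$, $y\in F\cap A$, and $E\subset F$ with $\diam u(E)\leq s$. Write $E=y\cdot\delta_s(E')$, where $E'\subset B(0,1)$ and $\diam E'\leq1$. Then $\diam\xi_y(\pi(E'))\leq1+\varepsilon$. So for some functional $\xi$ of norm $1$,
\begin{equation}\label{eq:narrow}
\diam\xi(\pi(E'))\leq\frac{1+\varepsilon}{1+2\varepsilon}.
\end{equation}
The compact subsets of $B(0,1)$ of diameter at most $1$ that satisfy \eqref{eq:narrow} for some such $\xi$ form a compact family in the Hausdorff metric. Haar measure is upper semicontinuous on this family, and by (H) no member is isodiametric. Thus their measures are at most $(1-\theta)I(d)$ for some $\theta>0$. We apply this to the closure of $E'$. By Theorem \ref{thm:rigot}, $\mu(E)=s^Q|E'|/I(d)\leq(1-\theta)s^Q$.
\end{proof}

\begin{lemma}\label{lemma:gradient}
Let $\varphi\colon X\to\R$ be $1$-Lipschitz, and suppose that $\varphi\circ g$ is the restriction to $Z$ of a Lipschitz function $u\colon Y\to\R$. Then $\lambda_u\leq1$ a.e.
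\end{lemma}
\begin{proof}
Suppose not, and let $A,\theta,\delta$ be given by Lemma \ref{lemma:loss}. Cover $f^{-1}(A)$ with admissible pairs $(F_i,s_i)$, $s_i\leq\delta$, each of which meets $f^{-1}(A)$. Choose admissible pairs $(F_i',s_i)$ in $Y$ with $f(F_i)\subset F_i'$; then each $F_i'$ meets $A$. The set $E_i=Z\cap f(F_i)$ satisfies $g(E_i)\subset F_i$, so $\diam u(E_i)\leq s_i$. Since these sets cover $A\cap Z$,
$$\mu(A)\leq\sum_i\mu(E_i)\leq(1-\theta)\sum_is_i^Q.$$
It follows that $\mu(A)\leq(1-\theta)\M(f^{-1}(A))$. On the other hand, Lemma \ref{lemma:inverse}, applied to a Borel set containing $A$ with the same measure, gives $\M(f^{-1}(A))\leq\mu(A)$. This is a contradiction.
\end{proof}

\subsection{Rigidity and its converse}

\begin{proof}[Proof of Theorem \ref{thm:main} \ref{main:spherical} and \ref{main:bilipschitz}]
Let $\varphi\colon X\to\R$ be $1$-Lipschitz. By Lemma \ref{lemma:sobolev} and the Sobolev-to-Lipschitz property, $\varphi\circ g$ agrees a.e.\ with an $L$-Lipschitz function $u$. Both functions are continuous on $Z$, so they agree on all of $Z$. Part \ref{main:bilipschitz} now follows from Lemma \ref{lemma:section}.

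If (S) or (H) holds, then Lemmas \ref{lemma:gradient} and \ref{lemma:slope} show that $1$ is a $1$-weak upper gradient of $u$. A second application of the Sobolev-to-Lipschitz property shows that $u$ is $1$-Lipschitz. By Lemma \ref{lemma:section}, $f$ has a $1$-Lipschitz right inverse whose image is the support of $\M$. Hence $Y$ is $\M$-rigid, which proves \ref{main:spherical}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} \ref{main:characterization}]
Assume (c). We argue as in the previous proof. The function $\varphi\circ g$ has a Lipschitz extension $u$, by Lemma \ref{lemma:sobolev} and the first part of Theorem \ref{thm:PI}. By Lemmas \ref{lemma:gradient} and \ref{lemma:slope}, the constant $1$ is a $2$-weak upper gradient of $u$. The second part of Theorem \ref{thm:PI} gives $\lip(u)\leq1$ a.e., so $u$ is $1$-Lipschitz. Lemma \ref{lemma:section} yields (a).

To see that (a) implies (b), apply rigidity to the identity map $(Y,d')\to(Y,d)$.

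Finally, assume (b). Let $u$ be $K$-Lipschitz, $K\geq1$, with $\lip(u)\leq1$ a.e. Define
$$d'(x,y)=\max\{d(x,y),|u(x)-u(y)|\},$$
so that $d\leq d'\leq Kd$. Let $\varepsilon\in(0,1)$. For small $\delta>0$, the complement of the closed set
$$A=\{x\in Y:|u(z)-u(x)|\leq(1+\varepsilon)d(x,z)\text{ whenever }d(x,z)<\delta\}$$
has measure less than $\varepsilon$. By Lemma \ref{lemma:porosity}, the same is true of the complement of $A'=A(\varepsilon,\delta')$ for some $\delta'>0$.

Suppose that a ball $B(y,r)$ with $r<\min\{\delta/2,\delta'\}$ meets $A'$. Then there is $x\in A$ with $d(x,y)\leq\varepsilon r$, and for $z\in B(y,r)$ we get
$$|u(z)-u(y)|\leq(1+\varepsilon)(d(x,z)+d(x,y))\leq(1+\varepsilon)(1+2\varepsilon)r.$$
Thus $B(y,r)$ lies in the $d'$-ball of radius $(1+\varepsilon)(1+2\varepsilon)r$ about $y$. Consequently,
$$\Sp^Q_{d'}(Y)\leq(1+\varepsilon)^Q(1+2\varepsilon)^Q\Sp^Q_d(A')+K^Q\varepsilon.$$
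Letting $\varepsilon\to0$ gives $\Sp^Q_{d'}(Y)\leq\Sp^Q_d(Y)$. By (b) we have $d'=d$, which means that $u$ is $1$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} \ref{main:hausdorff}]
By Lemma \ref{lemma:SL}, $Y$ has the Sobolev-to-Lipschitz property. If all isodiametric sets are wide, then (H) holds, and $\HH^Q$-rigidity was established in the proof of \ref{main:spherical}.

Conversely, suppose that $E$ is isodiametric and that $w=\diam\xi(\pi(E))<1$ for a functional $\xi$ of norm $1$. Note that $w>0$, since $|E|>0$. The formula
$$d'(p,q)=\max\{d(p,q),\,w^{-1}|\xi(\pi(p^{-1}q))|\}$$
defines a homogeneous metric on $G$ in which $E$ has diameter at most $1$. By Corollary \ref{cor:equal}, the two metrics give $Y$ the same Hausdorff measure. If $v\in V_1$ and $\|v\|=\xi(v)=1$, then $d'(0,\exp tv)=t/w$ and $d(0,\exp tv)=t$ for $t>0$. So the identity map $(Y,d')\to(Y,d)$ is not an isometry.
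\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subriemannian}]
By Lemma \ref{lemma:degree}, Lemma \ref{lemma:SL}, and Theorem \ref{thm:main} \ref{main:spherical}, $f$ maps a closed set $X_0\subset X$ isometrically onto $Y$. By invariance of domain, $X_0$ is also open in $X$. Hence $X_0=X$.
\end{proof}

\section{Examples}\label{section:examples}

We begin with the failure of rigidity for the Hausdorff measure. We will show that in a suitable product group the isodiametric sets are thin in the direction of one factor. The norm can then be enlarged in that direction without affecting their diameter.

\begin{proof}[Proof of Theorem \ref{thm:counterexample}]
Set $w=1/(2K)$ and $r=(1-w^2/4)^{1/2}$, and choose $\tau\in(0,1)$ with $\tau^2>r$. Let $H$ and $F$ be given by Theorem \ref{thm:isodiametric}, with the dimension $Q_0$ of $H$ so large that
\begin{equation}\label{eq:large}
\tau^{2Q_0}\sqrt{1-\tau^2}>r^{Q_0}.
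\end{equation}
The product $G=H\times\R$ is a sub-Riemannian Carnot group of dimension $Q=Q_0+1$, with metric
$$d((h,t),(h',t'))=\big(d_H(h,h')^2+|t-t'|^2\big)^{1/2}.$$

We claim that on each isodiametric set $E\subset G$ the coordinate $t$ varies by less than $w$. Otherwise $E$ contains points $(h_\pm,t_\pm)$ with $t_+-t_-\geq w$. Every $t\in\R$ is at distance at least $w/2$ from $t_+$ or from $t_-$. So each slice $\{h:(h,t)\in E\}$ is contained in $B(h_+,r)$ or in $B(h_-,r)$. The values of $t$ on $E$ lie in an interval of length $1$, and therefore
$$|E|\leq r^{Q_0}|B_H(0,1)|.$$
However, the set $\delta_\tau(F)\times[0,\sqrt{1-\tau^2}]$ has diameter at most $1$ and measure at least $\tau^{2Q_0}\sqrt{1-\tau^2}\,|B_H(0,1)|$. By \eqref{eq:large}, $E$ is not isodiametric. This proves the claim.

Let $\Phi$ be a norm on $\R^2$, smooth away from the origin, whose unit ball is the square $[-1,1]^2$ with its corners rounded off symmetrically, in such a way that $\Phi(1,b)=1$ for $|b|\leq1/2$. On the first layer of $G$, whose elements we write as $(v,t)$, define
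$$N(v,t)=\Phi\big((|v|^2+t^2)^{1/2},K|t|\big).$$
This is a norm, since $\Phi$ is non-decreasing in each variable on the positive quadrant. It is smooth away from the origin, because it coincides with the Euclidean norm near $t=0$. Moreover, it dominates both the Euclidean norm and $K|t|$.

Let $d'$ be the sub-Finsler metric of $N$. Then $d'\geq d$ and $d'\geq K|t-t'|$. Let $E$ be an isodiametric set of $d$. Join two points $p=(h,t)$ and $p'=(h',t')$ of $E$ by following a geodesic of $H$ and a segment of $\R$ simultaneously, both at constant speed. By the claim,
$$d'(p,p')\leq\Phi(d(p,p'),K|t-t'|)\leq\Phi(1,1/2)=1.$$
Let $\Gamma$ be a cocompact lattice in $H$ and $Y=(\Gamma\times\Z)\backslash G$. By Corollary \ref{cor:equal}, $\HH^Q_{d'}=\HH^Q_d$ on $Y$. For nearby points that differ only in the coordinate $t$ we have $d'\geq Kd$.
\end{proof}

The remaining examples concern the assumptions of Theorem \ref{thm:main}.

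\begin{example}
Weak confluence cannot be replaced with surjectivity. Let $Y$ be a closed equiregular sub-Riemannian manifold, written as the union of two compact domains that meet along a smooth hypersurface. Let $X$ be the disjoint union of these domains, with the restricted metrics, placed at distance $\diam Y$ from each other. The hypersurface is null, so the natural $1$-Lipschitz surjection $X\to Y$ preserves the total measure. It is not injective on the support.
\end{example}

\begin{example}
The Poincar\'e inequality cannot be omitted from part \ref{main:characterization}. Let $Y$ consist of two unit squares glued at a corner, with the length metric. This space is Ahlfors $2$-regular. It has the lip-to-Lip property, because each square does. Let $X$ consist of the two squares joined at those corners by a unit segment. Collapsing the segment is a $1$-Lipschitz map onto $Y$ with connected fibers, and $\Sp^2(X)=\Sp^2(Y)$. It is not an isometry on the union of the squares.
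\end{example}

\section{Large sets of diameter one}\label{section:isodiametric}

This section contains the proof of Theorem \ref{thm:isodiametric}. We use the jet groups; see \cite{Wa05}. Their unit ball is controlled by a union of ellipsoids, indexed by paths in $\R^m$. Two observations drive the proof. When there are many dependent variables, a single ellipsoid accounts for essentially all of the volume. When $m$ is large, the corresponding path can be chosen to be almost closed.

\subsection{Jet groups}
Let $m\geq2$. For $x\in\R^m$, let $p(x)=(x^\alpha)_{|\alpha|\leq m}\in\R^D$ be the vector of all monomials of degree at most $m$. We set
$$q=\sum_{|\alpha|\leq m}(|\alpha|+1).$$
After homogenizing the monomials with an additional variable, symmetry shows that each exponent has mean $m/(m+1)$. Hence
\begin{equation}\label{eq:weights}
\frac qD=1+\frac{m^2}{m+1}>m.
\end{equation}

Define the unipotent matrices $T_y$ by $p(y+x)=T_yp(x)$. For $k\in\N$, let $H_{m,k}=\R^m\times(\R^D)^k$, with the product
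$$(x,z_1,\dots,z_k)\cdot(x',z_1',\dots,z_k')=(x+x',z_1+T_xz_1',\dots,z_k+T_xz_k').$$
Lebesgue measure is a Haar measure. The matrices $T_y$ are integral for $y\in\Z^m$, so the integer points form a cocompact lattice. A basis of left-invariant vector fields is given by
$$X_a=\partial_{x_a}\quad\text{and}\quad W_{j,\beta}=\sum_\alpha(\partial^\beta x^\alpha)\,\partial_{z_j^\alpha},\qquad|\beta|\leq m.$$
The only non-trivial brackets are $[X_a,W_{j,\beta}]=W_{j,\beta+e_a}$ for $|\beta|<m$. Thus $H_{m,k}$ is a Carnot group of Hausdorff dimension $Q=m+kq$, whose first layer is spanned by the fields $X_a$ and $W_{j,0}$. We declare these fields to be orthonormal. The horizontal curves are then the solutions of
\begin{equation}\label{eq:horizontal}
\dot z_j(t)=v_j(t)\,p(x(t)),\qquad j=1,\dots,k,
\end{equation}
and their speed is $(|\dot x|^2+|v|^2)^{1/2}$.

Let $\mathcal P$ be the set of absolutely continuous paths $x\colon[0,1]\to\R^m$ with $x(0)=0$ and $e(x)=\int_0^1|\dot x|^2\,dt\leq1$. To each $x\in\mathcal P$ we associate the $D\times D$ matrix
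$$M(x)=(1-e(x))\int_0^1p(x(t))\,p(x(t))^T\,dt.$$
Set $\Lambda=\sup_{x\in\mathcal P}\det M(x)$. This number is finite. It is positive, since there are paths of small energy on which no non-zero polynomial of degree at most $m$ vanishes identically. Neither $M(x)$ nor $\Lambda$ depends on $k$.

For a positive semidefinite matrix $M$, let $\E(M)\subset(\R^D)^k$ be the possibly degenerate ellipsoid with support function $\zeta\mapsto(\sum_j\zeta_j^TM\zeta_j)^{1/2}$. It increases with $M$, and its volume is $\omega_{kD}(\det M)^{k/2}$, where $\omega_l$ is the volume of the unit ball of $\R^l$. Comparing support functions by means of the Cauchy--Schwarz inequality, we find that
\begin{equation}\label{eq:reachable}
\E(M(x))=\Big\{\Big(\int_0^1v_j\,p(x)\,dt\Big)_{j=1}^k:\int_0^1|v|^2\,dt\leq1-e(x)\Big\}.
\end{equation}

\subsection{Volume estimates}

\begin{lemma}\label{lemma:ball}
There exists $N=N(m)$ such that for every $k\in\N$ the unit ball of $H_{m,k}$ satisfies
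$$|B(0,1)|\leq N\omega_m\omega_{kD}(2\Lambda)^{k/2}.$$
\end{lemma}
\begin{proof}
The closure of $\{M(x):x\in\mathcal P\}$ is compact. If $M$ belongs to it and $\varepsilon>0$ is small, then $M+\varepsilon\,\mathrm{Id}$ has determinant at most $2\Lambda$ and dominates all symmetric matrices near $M$. So there are matrices $M_1,\dots,M_N$, of determinant at most $2\Lambda$, such that each $M(x)$ is dominated by one of them.

Every point of $B(0,1)$ is the endpoint of a horizontal curve from $0$ with $\int_0^1(|\dot x|^2+|v|^2)\,dt\leq1$. By \eqref{eq:horizontal} and \eqref{eq:reachable}, $B(0,1)$ lies in the product of the unit ball of $\R^m$ with $\bigcup_{i=1}^N\E(M_i)$.
\end{proof}

\begin{lemma}\label{lemma:path}
There exists $x\in\mathcal P$ with $\det M(x)\geq\Lambda/2$ and $|x(1)|\leq m^{-1/2}$.
\end{lemma}
\begin{proof}
Choose $y\in\mathcal P$ with $\det M(y)\geq\Lambda/2$. This path does not lie in a hyperplane, so $S=\int_0^1\dot y\,\dot y^T\,dt$ is positive definite. Let
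$$A=(\det S)^{1/(2m)}S^{-1/2}\in SL_m(\R)\quad\text{and}\quad x=Ay.$$
Then $\int_0^1\dot x\,\dot x^T\,dt=(\det S)^{1/m}\,\mathrm{Id}$. By the inequality of arithmetic and geometric means,
$$e(x)=m(\det S)^{1/m}\leq\operatorname{tr}S=e(y).$$
We have $p(Ay)=R_A\,p(y)$, where $A\mapsto R_A$ is a representation of $SL_m(\R)$. This group equals its commutator subgroup, so $\det R_A=1$. It follows that $\det M(x)\geq\det M(y)$. Finally, for each unit vector $\nu\in\R^m$,
\[(\nu\cdot x(1))^2\leq\int_0^1(\nu\cdot\dot x)^2\,dt=\frac{e(x)}m\leq\frac1m.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:isodiametric}]
Let $x$ be the path from Lemma \ref{lemma:path}, and define
$$F_0=\{(y,z)\in H_{m,k}:|y|\leq1/m,\ z\in\tfrac12\E(M(x))\}.$$
Let $(y,z),(y',z')\in F_0$, so that $z'-z\in\E(M(x))$. We join these points in three steps. First we move from $(y,z)$ to $(0,z)$ along a segment with $v=0$. Next we follow the path $x$, with a control $v$ provided by \eqref{eq:reachable}, and reach $(x(1),z')$ after a length of at most $1$. Last, we move to $(y',z')$ with $v=0$. Altogether,
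$$\diam F_0\leq\lambda_m:=1+m^{-1/2}+2/m.$$
Moreover,
$$|F_0|\geq\omega_m\,m^{-m}\,2^{-kD}\,\omega_{kD}(\Lambda/2)^{k/2}.$$
The compact set $F=\delta_{1/\lambda_m}(F_0)$ has diameter at most $1$. By Lemma \ref{lemma:ball},
$$\frac{|F|}{|B(0,1)|}\geq\frac{\lambda_m^{-Q}\,2^{-k(D+1)}}{N(m)\,m^m}.$$
Recall that $Q=m+kq$. Letting $k\to\infty$ with $m$ fixed and using \eqref{eq:weights}, we obtain
$$\liminf_{k\to\infty}\Big(\frac{|F|}{|B(0,1)|}\Big)^{1/Q}\geq\frac{2^{-(D+1)/q}}{\lambda_m}\geq\frac{2^{-2/m}}{\lambda_m}.$$
The right-hand side exceeds $\tau$ when $m$ is large. For such $m$, the groups $H_{m,k}$ have the required properties for all sufficiently large $k$.
\end{proof}

\end{document}
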